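# Two-phonon limits on the optical linewidths and spin coherence of tin-vacancy and related color centers in diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optical linewidths and the spin dephasing rate of a group-IV color center are derived in closed form through fourth order in the linear electron-phonon coupling. The expressions hold for any ratio of temperature to spin-orbit splitting and contain a scattering channel that the standard model omits. First, this channel replaces the accepted $T^3$ law for two-phonon broadening by a $T^5$ law and makes the D transition broader than the C transition, as observed for the tin-vacancy center (SnV). Second, it dephases the spin at a rate proportional to $T^9$, which is fixed by the measured orbital lifetime and cannot be removed by microwave control. This rate exceeds the orbital excitation rate below 1.8 K for the SnV and below about 11 K for the lead-vacancy center (PbV). The phonon limit on the coherence time drops from 650 s to 3.7 s for the SnV at 1.3 K, and from $5\times10^7$ s to about 0.1 s for the PbV at 4 K.

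## I. Introduction

Group-IV color centers in diamond (G4Vs) combine stable optical transitions with a spin qubit and are used as quantum network nodes [1]. Their operating temperature is set by phonons, which couple the two orbital branches of the ground state. The heavy SnV and PbV are attractive because their large spin-orbit splittings suppress this coupling at low temperature.

Torun *et al.* [2] measured an orbital relaxation time $T_-=31(5)$ ps for the SnV. From it they obtained the orbital excitation time $T_+$, which they used as an upper bound on the spin dephasing time. They also fitted the C and D linewidths above 24 K with cubic laws, attributed these to two-phonon scattering, and found a 50% larger coefficient for D.

Both analyses rest on the model of Jahnke *et al.* [3]. That model predicts equal $T^3$ terms for the two lines and a $T^5$ term only under strong strain. Wang *et al.* [4] described the difference between the lines by one-phonon emission. The most detailed theories of spin coherence, by Harris and Englund [5] and by Belhassen *et al.* [6], use master equations of second order in the coupling and therefore contain no Raman scattering. A recent measurement of PbV spin relaxation, however, was fitted with an added phenomenological Raman term [7].

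Here the calculation is carried to fourth order. The mechanisms involved have a long history. Elastic phonon scattering broadens zero-phonon lines [8], the exponent 5 is known from the orbital doublet of the nitrogen-vacancy center [9], and the exponent 9 is known from spin-lattice relaxation of Kramers doublets [10]. The overlap of resonant and Raman relaxation was studied in Ref. [11]. The new results are the complete fourth-order widths for G4Vs, the interference term that separates C from D, and a limit on spin coherence that no microwave control can exceed.

## II. Electron-phonon coupling

We set $\hbar=k_{\rm B}=1$. In the ground ($\nu=g$) or excited ($\nu=e$) manifold of an unstrained center, the Hamiltonian for spin $s=\pm1$ is [3,12]

$$
H=\tfrac12 s\Delta_\nu\tau_z+\tau_xX_\nu+\tau_yY_\nu+H_{\rm ph}. \tag{1}
$$

The Pauli matrices $\tau$ act on the orbital, and $m=\pm1$ denotes the eigenvalue of $\tau_z$. The lower levels $|1\rangle$ and $|3\rangle$ of the two manifolds have $m=-s$, and the upper levels $|2\rangle$ and $|4\rangle$ have $m=s$. The C transition joins $|1\rangle$ to $|3\rangle$, and the D transition joins $|2\rangle$ to $|3\rangle$.

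The operators $X_\nu,Y_\nu$ describe the $E$-symmetric strain of harmonic acoustic phonons. In bulk diamond, trigonal symmetry and time reversal give $\langle X_\nu(t)Y_\mu(0)\rangle=0$ and

$$
\langle X_\nu(t)X_\mu(0)\rangle=\langle Y_\nu(t)Y_\mu(0)\rangle=\frac12\int_{-\infty}^{\infty} d\omega\,S_{\nu\mu}(\omega)e^{-i\omega t},\qquad
S_{\nu\mu}=\frac{\alpha_{\nu\mu}}{2\pi}\,\omega^3[n(\omega)+1]. \tag{2}
$$

Here $n$ is the Bose function, and a cutoff far above $\Delta_\nu$ and $T$ is understood. We write $\alpha_g=\alpha_{gg}$ and $\alpha_e=\alpha_{ee}$. Positivity requires $\alpha_{ge}^2\le\alpha_g\alpha_e$.

The one-phonon rates are $\gamma_+=1/T_+=\alpha_g\Delta_g^3n(\Delta_g)$ and $\gamma_-=1/T_-=\alpha_g\Delta_g^3[n(\Delta_g)+1]$. Numerical values of $\alpha$ refer to widths and splittings in GHz. In these units the coefficient $\alpha_-$ of Ref. [2] is $7.0\times10^{-9}\ {\rm GHz}^{-2}$.

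A circularly polarized phonon can scatter from a given orbital in only one time order, because each vertex exchanges angular momentum. The two polarizations therefore have amplitudes $f_\pm=1/(\Delta\mp\omega)$, and their probabilities add:

$$
f_+^2+f_-^2=\frac{2\Delta^2}{(\Delta^2-\omega^2)^2}+\frac{2\omega^2}{(\Delta^2-\omega^2)^2}. \tag{3}
$$

Reference [3] adds the two energy denominators before squaring, which retains only a term of the first type. The second term describes a rotation of the phonon polarization, analogous to the Faraday effect. It dominates for $\omega\gg\Delta$. It is also the only channel that distinguishes the two spin states.

## III. Fourth-order widths

All two-phonon contributions can be expressed through one function. With $N=n(n+1)$, define

$$
q(\Delta)=\frac{\Delta}{\pi}\,{\rm P}\!\!\int_0^\infty\!\frac{\omega^6N(\omega)}{\omega^2-\Delta^2}\,d\omega
=\frac{4\pi^3}{15}\Delta T^5+\frac{\pi}{3}\Delta^3T^3+\frac{\Delta^5T}{\pi}M\!\left(\frac{\Delta}{T}\right), \tag{4}
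$$

$$
M(x)=-\frac12+\sum_{k=1}^\infty\frac{k\,u^2}{(k^2+u^2)^2},\qquad u=\frac{x}{2\pi}. \tag{5}
$$

The phononic full widths at half maximum of the two optical lines are then

$$
\boxed{\;\Gamma_{\rm C,D}=w_{1,2}+w_3+\alpha_g^2q'(\Delta_g)+\alpha_e^2q'(\Delta_e)\mp2\alpha_{ge}^2\,\frac{q(\Delta_e)-q(\Delta_g)}{\Delta_e-\Delta_g}\;} \tag{6}
$$

with the upper sign for C. The coherence between the two spin states of level $|1\rangle$ decays at the rate

$$
\boxed{\;\frac1{T_2}=w_1+\alpha_g^2\left[q'(\Delta_g)+\frac{q(\Delta_g)}{\Delta_g}\right].\;} \tag{7}
$$

The one-phonon widths are $w_1\simeq\gamma_+$, $w_2\simeq\gamma_-$ and $w_3\simeq\alpha_e\Delta_e^3n(\Delta_e)$. Their thermal corrections are given in Eq. (A6).

Equations (6) and (7) are derived in Appendices A and B. They contain every term through order $\alpha^2$ for the model (1). The expansion assumes resolved lines and small $\alpha\Delta^2$ and $\alpha T^2$.

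## IV. Results

### A. Temperature dependent linewidths

For $T\gg\Delta_e$ the two-phonon part of Eq. (6) becomes

$$
\Gamma^{\rm 2ph}_{\rm C,D}\simeq\frac{4\pi^3}{15}\left(\alpha_g^2+\alpha_e^2\mp2\alpha_{ge}^2\right)T^5. \tag{8}
$$

The two levels of the C transition rotate the phonon polarization in the same sense, so their effects partly cancel. For the D transition they add. The C coefficient vanishes only if $\alpha_g=\alpha_e=|\alpha_{ge}|$.

In the same notation, the rate of Ref. [3] is $(\pi/6)\alpha^2\Delta^2T^3$. For a single doublet, Eq. (8) exceeds it by the factor $(8\pi^2/5)(T/\Delta)^2$.

The silicon-vacancy data of Ref. [3] test the magnitude. The measured low-temperature slope of 24.26 MHz/K, with $\Delta_e=260$ GHz [12], gives $\alpha_e\approx1.7\times10^{-8}\ {\rm GHz}^{-2}$. For $0\le\alpha_g\le\alpha_e$, Eq. (8) then predicts a D width between 16 and 63 GHz at 70 K. The fit to the measurements gives 41 GHz, whereas the $T^3$ formula gives 0.03 GHz. The lines already overlap at this temperature, so only the order of magnitude is tested.

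For the SnV we take $\Delta_g=820$ GHz and $\alpha_g=7.0\times10^{-9}\ {\rm GHz}^{-2}$ from Ref. [2], and $\Delta_e=3.0$ THz [13]. The two remaining couplings are chosen to match the two cubic fits of Ref. [2] at 110 K. This gives $\alpha_e=1.72\times10^{-8}$ and $\alpha_{ge}=8.1\times10^{-9}\ {\rm GHz}^{-2}$, which satisfy the positivity condition. Table I shows the widths at lower temperatures.

**Table I.** SnV linewidths in GHz, compared with the fits $2.52\times10^{-4}\,T^3$ (C) and $3.8\times10^{-4}\,T^3$ (D) of Ref. [2], where $T$ is in kelvin. The last row fixes the parameters.

| $T$ (K) | C, Eq. (6) | C, fit | D, Eq. (6) | D, fit | One-phonon share of C |
|---|---|---|---|---|---|
| 50 | 32 | 32 | 39 | 48 | 97% |
| 65 | 72 | 69 | 89 | 104 | 86% |
| 80 | 132 | 129 | 172 | 195 | 75% |
| 110 | 334 | 335 | 505 | 506 | 52% |

Equation (6) follows the cubic fits within 5% for C and within 20% for D, although it contains no dominant $T^3$ term. The apparent cubic law results from adding one-phonon absorption in the excited doublet to the $T^5$ scattering.

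The difference of 170 GHz between the lines at 110 K is accounted for by a value of $\alpha_{ge}$ close to $\alpha_g$. The model of Refs. [3,4] allows only about 4 GHz. Absorption in the excited doublet overtakes that in the ground doublet at 23 K, close to the reported threshold of 24 K. At that threshold the two-phonon terms amount to less than 0.2 GHz.

This comparison has three limitations:

1. It uses published fits rather than raw data.
2. The scattering phase shift $\alpha_e\omega^2/2$ at the typical frequency $\omega=4T$ grows from 0.15 at 50 K to 0.7 at 110 K. Higher orders, dispersion and quadratic coupling may therefore matter in the last rows.
3. It does not explain why Ref. [2] finds $\alpha_+\approx\alpha_-/2$ below 24 K. Equation (6) gives about 2 GHz for C at 24 K, where that fit gives 0.5 GHz. The one-phonon rates still obey detailed balance at fourth order, so the cause must lie outside this calculation.

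### B. Spin dephasing from the orbital relaxation time

Write $\Delta=\Delta_g$. For $T\ll\Delta$, Eq. (7) reduces to $1/T_2=1/T_++\Gamma_{\rm R}$, with

$$
\Gamma_{\rm R}=\frac{128\pi^7}{15}\,\frac{T^9}{T_-^2\,\Delta^{10}}\;\phi,\qquad
\phi=1+\frac{200\pi^2}{11}\frac{T^2}{\Delta^2}+\dots \tag{9}
$$

This rate has no adjustable parameter, since $\Delta$ and $T_-$ are both measured optically at zero field. Because $1/T_+$ vanishes exponentially on cooling, $\Gamma_{\rm R}$ always dominates at low temperature. The crossover lies at 1.8 K for the SnV and near 11 K for the PbV (Table II).

**Table II.** The previous bound $T_+$ and the coherence time from Eq. (7). The SnV inputs are $\Delta/2\pi=831$ GHz and $T_-=31$ ps [2]. The PbV inputs are $\Delta/2\pi=3.87$ THz and $\alpha_g=7.51\times10^{-9}\ {\rm GHz}^{-2}$ [4].

| Center | $T$ (K) | $\phi$ | $T_+$ | $T_2$ |
|---|---|---|---|---|
| SnV | 1.8 | 1.68 | 130 ms | 69 ms |
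| SnV | 1.5 | 1.37 | 11 s | 0.87 s |
| SnV | 1.3 | 1.25 | 650 s | 3.7 s |
| PbV | 7.5 | 1.47 | 21 ms | 0.30 ms |
| PbV | 6.0 | 1.24 | 10 s | 2.7 ms |
| PbV | 4.0 | 1.09 | $5\times10^7$ s | 0.12 s |

The 5 ps uncertainty of $T_-$ corresponds to about 30% in $\Gamma_{\rm R}$. The expansion parameter $1/(T_-\Delta)$ is 0.006 for the SnV and 0.11 for the PbV, so the PbV values are less precise.

Static strain raises $\Delta$ above the spin-orbit constant $\lambda$. Appendix C shows that the leading Raman rate is then

$$
\Gamma_{\rm R}=\frac{128\pi^7}{15}\,\frac{\alpha_g^2\lambda^2T^9}{\Delta^6}. \tag{10}
$$

The protection gained from a larger splitting is therefore a power law. At fixed $\alpha_g$, the rate falls as $\Delta^{-4}$ for a heavier dopant and as $\Delta^{-6}$ under strain. A narrow phononic gap at $\Delta$ does not remove it, because the responsible phonons have $\omega\approx9T$.

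Dynamical decoupling does not remove it either. Consider any magnetic field and microwave sequence whose frequencies are small compared with $T$, which is 37 GHz at 1.8 K. Within the resulting master equation, the average fidelity of a qubit stored in the electron spin obeys

$$
\bar F(t)\le\frac{2+e^{-\Gamma_{\rm R}t}}{3}, \tag{11}
$$

as proved in Appendix D. Equality holds for free evolution under the Raman noise alone. Transfer of the qubit to a nuclear spin is not covered by this bound.

## V. Conclusion

The phonon-induced widths of G4V transitions have been obtained in closed form through fourth order. The two-phonon optical broadening follows a $T^5$ law with different coefficients for C and D. Together with absorption in the excited doublet, it reproduces the cubic trends reported for the SnV between 50 and 110 K.

The same scattering channel converts the measured orbital relaxation time into a limit on spin coherence. This limit is tighter than $T_+$ by more than two orders of magnitude for the SnV at 1.3 K and by more than eight for the PbV at 4 K. A PbV between 6 and 7.5 K offers a direct test, since the predicted coherence times are 0.3 to 3 ms.

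## Data availability

No measurements or simulations were performed. All numbers follow from the formulas given here and the cited parameters.

## Appendix A: Derivation of the widths

### 1. Cumulant expansion

With $B_\nu=X_\nu-iY_\nu$, the coupling is $\tau_+B_\nu+\tau_-B_\nu^\dagger$. Equation (2) gives $\langle B_\nu B_\mu\rangle=0$ and

$$
\langle B_\nu^\dagger(t)B_\mu(0)\rangle=\langle B_\nu(t)B_\mu^\dagger(0)\rangle=\int d\omega\,S_{\nu\mu}(\omega)e^{-i\omega t}.
$$

A level $a$ lies an energy $\varepsilon_a=s_am_a\Delta_a$ above its orbital partner. Let $u_a(t)$ be the diagonal element of the interaction-picture propagator in that level. It is an operator on the phonons and contains only even orders.

The coherence between levels $a$ and $b$ is $\langle u_b^\dagger u_a\rangle$, and

$$
\ln\langle u_b^\dagger u_a\rangle=\ln\langle u_a\rangle+\ln\langle u_b\rangle^*+\langle u_b^{(2)\dagger}u_a^{(2)}\rangle_c+O(\alpha^3), \tag{A1}
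$$

where $c$ denotes the connected average. The full width $W_{ab}$ is $-2$ times the long-time slope of the real part.

The spin coherences of levels $|1\rangle$ and $|2\rangle$ have the same frequency but do not mix. A transfer between them would require unequal numbers of $B$ and $B^\dagger$, and such averages vanish.

### 2. Single-level terms

Drop the level index and define

$$
\sigma(y)=\int\frac{S(\omega)\,d\omega}{y-\omega+i0}=R(y)-i\pi S(y).
$$

The second-order self-energy at energy $E$, measured from the level, is $\sigma(E+\varepsilon)$.

At fourth order the vertices alternate between $B$ and $B^\dagger$. The crossed Wick pairing therefore vanishes, and the only irreducible pairing is the nested one. The pole of the averaged propagator lies at

$$
z=\sigma(\varepsilon)+\sigma(\varepsilon)\sigma'(\varepsilon)+\int d\omega\,\frac{S(\omega)\,\sigma(-\omega)}{(\varepsilon-\omega+i0)^2}. \tag{A2}
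$$

We use $(y+i0)^{-2}={\rm fp}\,y^{-2}+i\pi\delta'(y)$, where fp denotes the Hadamard finite part. The imaginary parts of the three terms are

$$
-\pi S(\varepsilon),\qquad -\pi[S(\varepsilon)R(\varepsilon)]',\qquad \pi[S(\varepsilon)R(-\varepsilon)]'-\pi\,{\rm fp}\!\int d\omega\,\frac{S(\omega)S(-\omega)}{(\omega-\varepsilon)^2}.
$$

Define $d(\varepsilon)=R(\varepsilon)-R(-\varepsilon)$, which is the second-order shift of the splitting. Then

$$
-2\,{\rm Im}\,z=2\pi S(\varepsilon)+2\pi[S(\varepsilon)d(\varepsilon)]'+2\pi\,{\rm fp}\!\int d\omega\,\frac{S(\omega)S(-\omega)}{(\omega-\varepsilon)^2}. \tag{A3}
$$

To this order the first two terms equal $w=2\pi S(\varepsilon+d)(1+d')$. Since $d$ is odd, upward and downward rates acquire the same factor $1+d'$. They thus obey detailed balance at the shifted splitting.

From Eq. (2),

$$
d(\Delta)=\frac{\alpha\Delta}{\pi}\,{\rm P}\!\!\int_0^\infty d\omega\,\frac{\omega^3(2n+1)}{\Delta^2-\omega^2}. \tag{A4}
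$$

The zero-temperature part depends on the cutoff and is absorbed into the measured values of $\Delta$ and $\alpha$. With $x=\Delta/T$ and the function $G$ of Eq. (B1), the thermal part gives

$$
\delta_0\equiv\frac d\Delta=-\frac{2\alpha T^2}{\pi}\left[\frac{\pi^2}6+x^2G\right],\qquad
\delta_1\equiv d'=-\frac{2\alpha T^2}{\pi}\left[\frac{\pi^2}6+x^2(3G-M)\right]. \tag{A5}
$$

For $x\to0$, $\delta_0$ reproduces the $T^2$ reduction of the splitting found in Ref. [3]. The one-phonon widths of a lower and an upper level are

$$
\begin{aligned}
w_{\rm lower}&=\alpha\Delta^3n\,\{1+\delta_1+\delta_0[3-x(n+1)]\},\\
w_{\rm upper}&=\alpha\Delta^3(n+1)\,\{1+\delta_1+\delta_0[3-xn]\}.
\end{aligned} \tag{A6}
$$

### 3. Interference term

The second-order propagator is

$$
u_a^{(2)}=-\int_0^tdt_1\int_0^{t_1}dt_2\;e^{i\varepsilon_a(t_1-t_2)}A_a^\dagger(t_1)A_a(t_2),
$$

where $A_a=B$ for $m_a=-1$ and $A_a=B^\dagger$ for $m_a=1$.

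Exactly one connected pairing survives in Eq. (A1). For $m_a=m_b$ it joins the two earlier vertices to each other, and likewise the two later ones. For $m_a=-m_b$ it joins them crosswise.

Assign the frequencies $\omega$ and $\omega'$ to the earlier and later vertex of $a$. At long times the integral over $t_1-t_2$ gives $i/(\varepsilon_a-\omega+i0)$, and the integral over $t_1$ enforces $\omega'=-\omega$. Level $b$ gives the complex conjugate factor, evaluated at $\omega$ in the first case and at $-\omega$ in the second. Hence

$$
\langle u_b^{(2)\dagger}u_a^{(2)}\rangle_c\to2\pi t\int d\omega\,\frac{S_{ab}(\omega)S_{ab}(-\omega)}{(\varepsilon_a-\omega+i0)(\varepsilon_b-m_am_b\,\omega-i0)}. \tag{A7}
$$

The numerator equals $\alpha_{ab}^2\omega^6N/4\pi^2$, which is even in $\omega$. After the substitution $\omega\to m_a\omega$, the denominator becomes $m_am_b(\omega-s_a\Delta_a)(\omega-s_b\Delta_b)$.

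The two poles are distinct for all coherences considered here. Optical transitions have $\Delta_g\ne\Delta_e$, and the spin transition has $s_a=-s_b$. The real part of Eq. (A7) is therefore its principal value.

### 4. Result

Partial fractions and Eq. (4) give

$$
Q(y_1,y_2)\equiv\frac1{2\pi}{\rm P}\!\!\int_{-\infty}^\infty\frac{\omega^6N\,d\omega}{(\omega-y_1)(\omega-y_2)}=\frac{q(y_1)-q(y_2)}{y_1-y_2},
$$

where $q$ is extended as an odd function. For coincident poles the finite part equals $q'$. Combining Eqs. (A1), (A3) and (A7),

$$
W_{ab}=w_a+w_b+\alpha_a^2q'(\Delta_a)+\alpha_b^2q'(\Delta_b)-2m_am_b\,\alpha_{ab}^2\,Q(s_a\Delta_a,s_b\Delta_b). \tag{A8}
$$

The C line has $m_am_b=1$ and the D line has $m_am_b=-1$, both with equal spins. This yields Eq. (6). The spin coherence has $m_am_b=-1$ and $Q(\Delta_g,-\Delta_g)=q(\Delta_g)/\Delta_g$. With $1/T_2=W/2$, this yields Eq. (7).

As a check, the two-phonon terms of the C line cancel when the two manifolds have identical splittings and couplings. They must do so, since the phonons then cannot distinguish the manifolds.

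## Appendix B: Integrals and numerical values

In this appendix $y=\omega/T$. Binet's formula for the digamma function $\psi$, continued to imaginary argument, gives

$$
G(x)\equiv{\rm P}\!\!\int_0^\infty\frac{y\,n(y)}{y^2-x^2}\,dy=\frac12\left[\ln u-{\rm Re}\,\psi(iu)\right],\qquad
{\rm Re}\,\psi(iu)=-\gamma_{\rm E}+\sum_{k\ge1}\frac{u^2}{k(k^2+u^2)}. \tag{B1}
$$

Since $N=-dn/dy$, rescaling the integration variable by $x$ shows that

$$
{\rm P}\!\!\int_0^\infty\frac{y^2N}{y^2-x^2}\,dy=-xG'(x)=M(x),
$$

with $M$ as in Eq. (5). Equation (4) then follows from

$$
\frac{y^6}{y^2-x^2}=y^4+x^2y^2+\frac{x^4y^2}{y^2-x^2},\qquad \int_0^\infty y^pN\,dy=p!\,\zeta(p).
$$

The two-phonon term in Eq. (7) can be written as

$$
\frac{2\alpha_g^2}{\pi}\,{\rm fp}\!\int_0^\infty\frac{\omega^8N\,d\omega}{(\Delta^2-\omega^2)^2}
\sim\frac{2\alpha_g^2}{\pi}\sum_{j\ge0}(j+1)\,(8+2j)!\,\zeta(8+2j)\,\frac{T^{9+2j}}{\Delta^{4+2j}}. \tag{B2}
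$$

The series is asymptotic for $T\ll\Delta$. With $8!\,\zeta(8)=64\pi^8/15$ and $\alpha_g=1/(T_-\Delta^3)$, it gives Eq. (9). For Table II it was truncated at its smallest term, which is at most 2% of the sum.

**Table III.** Intermediate values for Table I. The widths $w$ are in GHz.

| $T$ (K) | $q'(\Delta_g)/T^5$ | $q'(\Delta_e)/T^5$ | $Q(\Delta_e,\Delta_g)/T^5$ | $w_1$ | $w_2$ | $w_3$ |
|---|---|---|---|---|---|---|
| 50 | 9.92 | 5.31 | 10.4 | 3.19 | 6.97 | 27.9 |
| 65 | 9.32 | 10.7 | 11.2 | 4.52 | 8.23 | 57.9 |
| 80 | 8.98 | 12.0 | 10.9 | 5.81 | 9.42 | 93.1 |
| 110 | 8.66 | 11.6 | 10.1 | 8.14 | 11.5 | 165 |

## Appendix C: Strain and control fields

The phonon correlations are invariant under rotations of $(X,Y)$. A static strain can therefore be taken along $\tau_x$, so that the orbital Hamiltonian is $(s\lambda\tau_z+\Upsilon\tau_x)/2$. Let $\Delta=\sqrt{\lambda^2+\Upsilon^2}$ and $c=\lambda/\Delta$.

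Diagonalization gives $\langle2|(\tau_x,\tau_y)|1\rangle=(c,-is)\equiv v$, up to a phase. The diagonal elements of $\tau_x$ and $\tau_y$ do not depend on $s$.

For a nonresonant phonon, the second-order amplitude to scatter from polarization $k$ to polarization $j$ is proportional to

$$
\chi_{jk}=\frac{v_j^*v_k}{\Delta-\omega}+\frac{v_jv_k^*}{\Delta+\omega}.
$$

The two time orders of the diagonal coupling cancel. The elements $\chi_{xx}$ and $\chi_{yy}$ do not depend on the spin, while

$$
\chi_{xy}=-\chi_{yx}=-\frac{2isc\,\omega}{\Delta^2-\omega^2}. \tag{C1}
$$

The scattering thus acts on the lower doublet through the Pauli operator $Z$ with eigenvalue $s$. Each polarization has spectral density $\alpha_g\omega^3/4\pi$. The golden rule gives a dissipator $r(Z\rho Z-\rho)$ with

$$
r=2\pi\int d\omega\,N\left(\frac{\alpha_g\omega^3}{4\pi}\right)^2\left(|\chi_{xy}|^2+|\chi_{yx}|^2\right)
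=\frac{c^2\alpha_g^2}{\pi}\int\frac{\omega^8N\,d\omega}{(\Delta^2-\omega^2)^2},
$$

where the integral runs over the thermal phonons with $\omega\ll\Delta$. The coherence decays at $\Gamma_{\rm R}=2r$, which gives Eq. (10). For $c=1$ this independently reproduces the series (B2).

The spectrum of this noise varies on the scale $T$. A Zeeman and drive Hamiltonian $H_c(t)$ with strength and bandwidth $\Omega\ll T$ therefore changes $r$ only by a relative amount of order $\Omega/T$. To that accuracy,

$$
\dot\rho=-i[H_c(t),\rho]+\tfrac12\Gamma_{\rm R}(Z\rho Z-\rho)+\mathcal L_t\rho. \tag{C2}
$$

The Lindblad generator $\mathcal L_t$ collects any further Markovian noise, such as resonant excitation and direct spin flips.

## Appendix D: Bound on the storage fidelity

Under Eq. (C2), differences of Bloch vectors evolve with a real $3\times3$ matrix $\Lambda$ that satisfies $\dot\Lambda=K(t)\Lambda$. The symmetric part of $K$ has three contributions:

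- The Hamiltonian contributes zero.
- The Raman term contributes $-\Gamma_{\rm R}\,{\rm diag}(1,1,0)$.
- $\mathcal L_t$ contributes a negative semidefinite matrix, because quantum channels cannot increase the trace distance.

The ordered eigenvalues of the symmetric part are therefore at most $0$, $-\Gamma_{\rm R}$ and $-\Gamma_{\rm R}$.

The logarithmic growth rate of any $k$-dimensional volume is bounded by the sum of the $k$ largest of these eigenvalues. The singular values $\mu_1\ge\mu_2\ge\mu_3$ of $\Lambda$ consequently obey

$$
\mu_1\le1,\qquad \mu_1\mu_2\le e^{-\Gamma_{\rm R}t},\qquad \mu_1\mu_2\mu_3\le e^{-2\Gamma_{\rm R}t}.
$$

If the partial products of one decreasing nonnegative sequence are bounded by those of another, then so are the partial sums [14]. Hence $\mu_1+\mu_2+\mu_3\le1+2e^{-\Gamma_{\rm R}t}$.

For any target rotation $O$, the fidelity averaged over pure input states is

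$$
\bar F=\frac12+\frac16{\rm Tr}(O^{\mathsf T}\Lambda)\le\frac12+\frac{\mu_1+\mu_2+\mu_3}{6}\le\frac{2+e^{-\Gamma_{\rm R}t}}{3},
$$

which is Eq. (11).
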